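\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\def\SD{\mathbf{dist}}
\def\mc{\mathbf{maxC}}
\def\imb{\mathrm{imb}}
\def\E{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp bounds on the swap-distances\\ of realizations of a graphical degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The swap-distance of two realizations of a degree sequence is $m/2-\mc$, where $m$ is the size of their symmetric difference and $\mc$ is the largest number of alternating circuits into which this difference decomposes. Erd\H{o}s, Kir\'aly and Mikl\'os proved $\mc\ge 2m/(3n)$ for graphs on $n$ vertices, and conjectured $\mc\ge m^2/(6n^2)$. We show that the right constant is $1/2$: at every density $\mc\ge m^2/(2n^2)-O((m/n)^{23/12})$. Consequently the largest swap-distance is $n^2/8+o(n^2)$ among all graphs on $n$ vertices, and $d(n-d)/2+O(d^{23/12})$ among the $d$-regular ones, for every $d\le n/2$. If the average degree is at least three and $n$ exceeds a fixed power of the maximum degree, then we prove the bound $\sum d_i(n-1-d_i)/(2(n-1))$ with no error term. This bound is attained for infinitely many degree sequences.\\
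{\bf AMS classification}: Primary - 05C07, Secondary - 05C38, 05C45, 05C70
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em swap} removes two disjoint edges $ac,bd$ from a simple graph and inserts two missing edges $bc,ad$. It is a classical fact that swaps connect all labeled realizations of a degree sequence. The length of a shortest swap sequence is known as well. Given two realizations $G_1$ and $G_2$, color the edges of $E(G_1)\setminus E(G_2)$ red and those of $E(G_2)\setminus E(G_1)$ blue. If the resulting graph $G$ has $m$ edges, then
\begin{equation}\label{eq:id}
\SD(G_1,G_2)=\frac m2-\mc(G),
\end{equation}
where $\mc(G)$ is the largest size of a decomposition of $G$ into alternating circuits. For bipartite degree sequences this is due to Walkup \cite{Wa}. For simple graphs it was proved by Will \cite{Wi} and by Erd\H{o}s, Kir\'aly and Mikl\'os \cite{EKM}, and the latter paper also treats directed graphs. Computing the distance is NP-hard \cite{Wi} (see \cite{BI} for an approximation algorithm), so the use of (\ref{eq:id}) depends on estimates for $\mc$.

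For graphs on $n$ vertices, the estimate in \cite{EKM} is $\mc(G)\ge 2m/(3n)$. It is conjectured there that $\mc(G)\ge m^2/(6n^2)$, that $G$ has an alternating circuit of length at most $3n^2/m$, and that no swap-distance exceeds $5n^2/24$.

Similar questions have been studied for Eulerian digraphs. Alon, McDiarmid and Molloy \cite{AMM} showed that a $k$-regular digraph has $\Omega(k^2)$ arc-disjoint cycles. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} showed that every feedback arc set of an Eulerian digraph with $m$ arcs has size at least $m^2/(2n^2)+m/(2n)$. For bipartite degree sequences with classes of sizes $k$ and $\ell$, Brualdi \cite{Br} conjectured that all swap-distances are at most $k\ell/4$, and Shen and Yuster \cite{SY} proved the bound $5k\ell/12$ (see also \cite{Yu}). In the bipartite case alternating cycles are directed cycles of a suitable orientation. The general case has a further difficulty: a directed cycle of the natural double cover may run through the same edge of $G$ twice.

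\medskip\noindent
We prove two bounds for general simple graphs. The first one (Theorem \ref{th:main}) holds for all $n$ and $m$:
\begin{equation}\label{eq:A}
\mc(G)\ge \frac{m^2}{2n^2}-O\left(\Big(\frac mn\Big)^{23/12}\right).
\end{equation}
The constant $1/2$ is three times the conjectured one, and it is best possible. As $m/n\to\infty$, we also get an alternating circuit of length at most $(2+o(1))n^2/m$, and the constant $2$ is best possible too. The largest swap-distance on $n$ vertices turns out to be $n^2/8+O(n^{7/4})$.

The second bound (Theorem \ref{th:exact}) is exact. Let $r(v)$ be the red degree of $v$ in $G$. If $\mc(G)\ge3$ and $n$ is larger than a fixed power of $\mc(G)$, then
\begin{equation}\label{eq:B}
\mc(G)\ge \frac{1}{2(n-1)}\sum_v r(v)^2>\frac{m^2}{2n^2}.
\end{equation}
The first inequality is an equality for infinitely many graphs. It fails for some graphs with $\mc(G)=1$ and for some complete graphs, so hypotheses of both kinds are needed (Remark \ref{rem:fail}). We do not determine the true order of the error in (\ref{eq:A}) outside the range of (\ref{eq:B}).

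\medskip\noindent
Section \ref{sec:def} fixes the terminology. In Section \ref{sec:dense} we round a fractional flow, which settles the dense case. Section \ref{sec:all} reduces every density to that case and proves (\ref{eq:A}). Section \ref{sec:sparse} is devoted to (\ref{eq:B}). In the short Section \ref{sec:bi} the same method gives the exact largest swap-distance for long regular bipartite and directed degree sequences.

\section{Definitions and basic tools}\label{sec:def}

Graphs are simple, while multigraphs may have loops and parallel edges. Logarithms are to base 2, and all implied constants are absolute. A digraph is {\em Eulerian} if the in-degree equals the out-degree at each vertex. It need not be connected.

A red-blue multigraph $G$ is {\em balanced} if every vertex $v$ has the same number $r(v)$ of red and of blue edge ends. Then $|E(G)|=\sum_v r(v)$, and we put
$$\sigma(G)=\sum_v r(v)^2 .$$
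By a {\em circuit} we always mean a closed trail whose colors alternate cyclically. We write $\nu(G)$ for the maximum number of edge-disjoint circuits in $G$, whether or not $G$ is balanced.

A {\em decomposition} of a balanced multigraph into circuits amounts to a pairing of the red ends with the blue ends at each vertex. These pairs are the {\em passages} of the decomposition. Every family of edge-disjoint circuits extends to a decomposition, so $\nu=\mc$ for balanced multigraphs. We use the distance formula in the following form.

\begin{theorem}[{\cite[Theorem 3.6, Section 4, Theorem 5.4]{EKM}}]\label{th:id}
If $G$ is the balanced red-blue graph associated with two realizations $G_1,G_2$ of a degree sequence, then $\SD(G_1,G_2)=|E(G)|/2-\nu(G)$. The same holds for bipartite degree sequences. It also holds for directed degree sequences, if an arc $ij$ is represented by the edge $u_iw_j$ of a bipartite graph, and the reversal of a directed triangle is allowed as a step of weight two.
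\end{theorem}

To {\em switch} two passages at the same vertex means to exchange their blue ends. If one circuit enters both passages along edges of the same color, then the switch splits it into two circuits. Hence a circuit of a maximum decomposition has at most two passages at any vertex, and
\begin{equation}\label{eq:maxdeg}
r(v)\le 2\nu(G).
\end{equation}

To {\em shortcut} an alternating trail of odd length means to replace it by a single edge (possibly a loop) with the same ends and with the color of its first and last edge. A shortcut preserves balance, and it increases neither $\nu$ nor any degree.

\smallskip
Let $x$ be an integer vector indexed by the unordered pairs of distinct vertices. We identify $x$ with the multigraph having $|x_{uv}|$ edges between $u$ and $v$, red if $x_{uv}>0$ and blue if $x_{uv}<0$. The unit vector of the pair $uv$ is $[uv]$. Let $p_x(v)$ and $q_x(v)$ be the numbers of positive and of negative entries $x_{uv}$ at $v$, and let
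$$
x_v=\sum_u x_{uv},\qquad \imb(x)=\sum_v|x_v|,\qquad \varphi(x)=\frac{\|x\|_1}{2}-\nu(x).
$$
Thus the swap-distance of two realizations is $\varphi$ of the difference of their characteristic vectors.

\begin{lemma}\label{lm:norm}
We have $\varphi(x+y)\le\varphi(x)+\varphi(y)$ and $|\varphi(x)-\varphi(y)|\le\|x-y\|_1/2$.
\end{lemma}
\begin{proof}
Deleting a red edge together with a parallel blue edge decreases $\nu$ by at most one. Indeed, if they lie on two different circuits of a maximum family, then the remainders of these circuits join into one circuit. Otherwise at most one circuit is affected. So such a deletion does not increase $|E|/2-\nu$. As $x+y$ arises from the edge-disjoint union of $x$ and $y$ by such deletions, the first inequality follows. The second one follows from the first and from $\varphi(z)\le\|z\|_1/2$.
\end{proof}

\section{Dense degree sequences}\label{sec:dense}

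We start with a bipartite multigraph which has a small vertex class.

\begin{lemma}\label{lm:block}
Let $x$ be supported on the pairs between two disjoint sets $I$ and $A$, where $|I|=s\ge1$. Then
$$
\nu(x)\ge\frac1{2s}\sum_{a\in A}\big(p_x(a)^2+q_x(a)^2\big)-\frac{\imb(x)}2-\frac s2\sqrt{\|x\|_1}.
$$
\end{lemma}
\begin{proof}
For every $a\in A$ define a flow on the complete digraph on $I$ by
$$f^a_{ij}=\frac1s\max(x_{ia}-x_{ja},0).$$
Its net outflow at $i$ is $x_{ia}-x_a/s$. Let $p_h$ and $q_h$ count the $i\in I$ with $x_{ia}\ge h$ and with $x_{ia}\le-h$, respectively. Then
\begin{equation}\label{eq:flow}
\sum_{i\ne j}f^a_{ij}=\sum_{h\ge1}\frac{p_h(s-p_h)+q_h(s-q_h)}s\le\sum_i|x_{ia}|-\frac{p_x(a)^2+q_x(a)^2}{s}.
\end{equation}
The incidence matrix of a digraph is totally unimodular. Therefore $f^a$ is the expectation of a random integral flow $F^a$ in which every arc value and every net outflow is the floor or the ceiling of the corresponding value of $f^a$. Choose the flows $F^a$ independently, and put
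$$
y=\sum_{a\in A}\sum_{i\ne j}F^a_{ij}\big([ia]-[ja]\big),\qquad X_{ij}=\sum_{a\in A}F^a_{ij}.
$$
The entry $x_{ia}-y_{ia}$ is the floor or the ceiling of its mean $x_a/s$, so its expected absolute value is $|x_a|/s$. Hence
\begin{equation}\label{eq:xy}
\E\|x-y\|_1=\sum_{a\in A}|x_a|.
\end{equation}
A term $[ia]-[ja]$ has $\varphi\le1$. So has the sum of two terms $[ia]-[ja]$ and $[jb]-[ib]$, which is zero or an alternating 4-cycle. Pairing as many terms as possible and using Lemma \ref{lm:norm}, we get
\begin{equation}\label{eq:phiy}
\varphi(y)\le\sum_{i<j}\max(X_{ij},X_{ji})=\frac12\sum_{i\ne j}X_{ij}+\frac12\sum_{i<j}|X_{ij}-X_{ji}|.
\end{equation}
The mean of $X_{ij}-X_{ji}$ is $(x_i-x_j)/s$. For each $a$, one of $F^a_{ij},F^a_{ji}$ is identically zero and the other has variance at most its mean. By (\ref{eq:flow}), the variances of the differences $X_{ij}-X_{ji}$ with $i<j$ therefore sum to at most $\|x\|_1$. The Cauchy--Schwarz inequality gives
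\begin{equation}\label{eq:dev}
\E\sum_{i<j}|X_{ij}-X_{ji}|\le\sum_{i\in I}|x_i|+s\sqrt{\|x\|_1}.
\end{equation}
Now take expectations in $\varphi(x)\le\varphi(y)+\|x-y\|_1/2$ and apply (\ref{eq:flow})--(\ref{eq:dev}).
\end{proof}

We cut a general multigraph into such pieces by a random partition into about $\sqrt n$ groups. Yuster \cite{Yu} used a partition of this kind for regular tournaments.

\begin{prop}\label{pr:dense}
If $x$ is a balanced vector on $n\ge2$ vertices, then
$$
\nu(x)\ge\frac1{4n}\sum_v\big(p_x(v)^2+q_x(v)^2\big)-O\big(n^{3/4}\|x\|_2\big).
$$
If $x$ has $m$ nonzero entries, then the first term is at least $m^2/(2n^2)$.
\end{prop}
\begin{proof}
Denote the sum by $Z$. Since $\sum_v(p_x(v)+q_x(v))=2m$, we have $2m^2/n\le Z\le2mn$, which gives the last statement.

Let $t$ be the least odd integer with $t\ge\sqrt n$. Add isolated vertices to reach $t^2$ vertices, and take a uniformly random partition into sets $I_h$ $(h\in\mathbb Z_t)$ of size $t$. Put $A_h=I_{h+1}\cup\dots\cup I_{h+(t-1)/2}$, and let $x^h$ be the restriction of $x$ to the pairs between $I_h$ and $A_h$. These vectors have disjoint supports, so $\nu(x)\ge\sum_h\nu(x^h)$. We apply Lemma \ref{lm:block} to each of them and estimate the three resulting sums.

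Given that $v\in A_h$, the set $I_h$ is a uniformly random $t$-subset of the other $t^2-1$ vertices. So $p_{x^h}(v)$ has conditional mean at least $p_x(v)/t$, and similarly for $q$. Each vertex lies in $(t-1)/2$ of the sets $A_h$. By Jensen's inequality the expected sum of the main terms is at least
$$
\frac{t-1}2\cdot\frac1{2t}\cdot\frac Z{t^2}\ge\Big(1-\frac5t\Big)\frac Z{4n}=\frac Z{4n}-O\big(\sqrt n\,\|x\|_2\big).
$$
Here we used $(t-2)^2<n$ and $m\le n\|x\|_2$.

Let $w(v)=\sum_ux_{uv}^2$. The entries at $v$ sum to zero, so the sum of $j$ of them, sampled without replacement, has second moment at most $jw(v)/(t^2-1)$. Thus the mean of $|x^h_v|$ is at most $\sqrt{w(v)/(t-1)}$ given $v\in A_h$, and at most $\sqrt{w(v)}$ given $v\in I_h$. Consequently
$$
\E\sum_h\imb(x^h)\le(1+\sqrt t\,)\sum_v\sqrt{w(v)}=O\big(n^{3/4}\|x\|_2\big).
$$
Finally $\sum_ht\sqrt{\|x^h\|_1}\le t^{3/2}\sqrt{\|x\|_1}\le t^{3/2}\|x\|_2$, because $x$ is integral.
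\end{proof}

\begin{theorem}\label{th:dense}
Any two realizations $G_1,G_2$ of a degree sequence $(d_1,\dots,d_n)$ satisfy
$$
\SD(G_1,G_2)\le\sum_{i=1}^n\frac{d_i(n-d_i)}{2n}+O(n^{7/4})\le\frac{n^2}8+O(n^{7/4}).
$$
\end{theorem}
\begin{proof}
By Theorem \ref{th:id} and Proposition \ref{pr:dense}, the distance is at most $\sum_vr(v)(n-r(v))/(2n)+O(n^{7/4})$. Moreover $r(v_i)\le\min(d_i,n-1-d_i)$.
\end{proof}

\section{Degree sequences of arbitrary density}\label{sec:all}

For sparse graphs the error term of Proposition \ref{pr:dense} exceeds the main term. We will therefore pass to a small vertex set which keeps almost the whole average degree. The first lemma uses the ball growing method for digraphs (see Seymour \cite{Se} and Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW}).

\begin{lemma}\label{lm:part}
Let $D$ be obtained from an Eulerian digraph by deleting at most $\beta$ arcs. Suppose that $D$ has $N$ vertices, at most $m$ arcs, and no directed cycle of length at most $g$, where $g>0$. Then for every integer $S\ge3$ the vertices can be partitioned into parts of size less than $S$ so that the number of arcs between different parts is at most
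$$\frac{16N}S\Big(\frac{8m\log S}g+\beta\Big).$$
\end{lemma}
\begin{proof}
We show that for every $S$-element set $Y$ there is a cut of $D$ with at most $8m\log S/g+\beta$ arcs which has at least $S/16$ vertices of $Y$ on each side. This suffices. Starting from the trivial partition, we use such a cut to split any part of size at least $S$. Every new part has size at least $S/16$, so we use at most $16N/S$ cuts.

Let $L=\lfloor\log S\rfloor+1$ and $\rho=\lfloor g/(2L)\rfloor$. Start with $Z=Y$, and repeat the following step until at least $S/4$ vertices have been removed from $Z$. Pick $v\in Z$. The out-ball and the in-ball of radius $L\rho$ around $v$ share only $v$, so one of them contains at most $(S+1)/2$ vertices of $Y$. Let $B_j$ be the ball of this direction with radius $j\rho$. Since $2^L>S$, there is a $j$ with $0\le j<L$ and $|B_{j+1}\cap Z|\le2|B_j\cap Z|$. Call $B_j\cap Z$ a {\em core}, and remove $B_{j+1}\cap Z$ from $Z$.

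At the end $|Z|\ge S/4-1/2\ge S/16$, and the cores contain at least $S/8$ vertices in total. Reversing all arcs if necessary, we may assume that the union $K$ of the cores coming from out-balls has at least $S/16$ vertices. The distance from $K$ to $Z$ exceeds $\rho$. For $0\le i\le\rho$ let $K_i$ be the set of vertices at distance at most $i$ from $K$. No arc leaves two of these sets, so some $K_i$ is left by at most $m/(\rho+1)\le4m\log S/g$ arcs. The number of arcs entering $K_i$ exceeds the number leaving it by at most $\beta$.
\end{proof}

\begin{lemma}\label{lm:rbpart}
Let $G$ be a balanced red-blue graph with $n$ vertices, $m$ edges, and no circuit of length at most $g$, where $g>0$. For every integer $S\ge3$ there is a partition of $V(G)$ into parts of size less than $S$ such that the number of edges between different parts is
$$O\Big(\frac{nm\log S}{gS}+nS^{3/4}\Big).$$
\end{lemma}
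\begin{proof}
Take a maximal family of edge-disjoint monochromatic copies of $K_{4,4}$, and let $R$ be the set of the remaining edges. Split each copy, with classes $P$ and $Q$ say, into two Hamilton cycles. Orient the edges of the first cycle from $P$ to $Q$ and those of the second from $Q$ to $P$. All degrees in $R$ are even, so this extends to an Eulerian orientation of $G$.

Define a digraph $D$ with two copies $v^1,v^2$ of each vertex $v$. A red edge oriented from $u$ to $v$ gives the arc $u^1v^2$, and a blue one gives the arc $u^2v^1$. In our orientation $v$ has out-degree $r(v)$. So its red out-degree equals its blue in-degree, and its blue out-degree equals its red in-degree. This says that $D$ is Eulerian. Each edge gives only one arc, hence a directed cycle of $D$ projects to a circuit of the same length.

Apply Lemma \ref{lm:part} to $D$, and let $\pi(z)$ be the part containing $z$. There are $c=O(nm\log S/(gS))$ arcs between different parts. The arcs coming from the edges of $R$ of one color form a $K_{4,4}$-free bipartite graph. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a part of size $s$ spans $O(s^{7/4})$ of them. Thus $|R|\le c+O(nS^{3/4})$.

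Now partition $V(G)$ according to the unordered pair $\{\pi(v^1),\pi(v^2)\}$. Each class has fewer than $S$ vertices. Suppose that none of the 16 arcs of a chosen $K_{4,4}$ joins different parts of $D$. Its two Hamilton cycles then show that $P^1\cup Q^2$ lies in one part, and so does $P^2\cup Q^1$. Hence $P\cup Q$ lies in one class. So at most $|R|+16c$ edges join different classes.
\end{proof}

A part may well span no circuit at all, so we have to keep the trails which leave it and return. Shortcutting them may create edges of large multiplicity. The next lemma spreads these edges out.

\begin{lemma}\label{lm:close}
Let $G$ be a balanced red-blue graph. Let $X$ be a set of $s\ge1$ vertices which spans $m_X$ edges and is left by $c$ edges. Then there is a balanced vector $x$ on $X$ with at least $m_X-18(c+s)$ nonzero entries such that $\nu(x)\le\nu(G)$ and $\|x\|_2^2\le22s^2$.
\end{lemma}
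\begin{proof}
If $c\ge m_X$, take $x=0$. Otherwise put $\delta=\lfloor c/s\rfloor+1$ and $\mu=\lceil s/\delta\rceil$. Then $c<s\delta\le c+s$ and $\delta\le s$, so $\mu\le2s/\delta$.

Take a decomposition of $G$ and discard the circuits with no edge in $G[X]$. On the other circuits consider the maximal subtrails with no edge in $G[X]$. There are at most $c/2$ of them. Extend each one of even length by the next edge of its circuit, and then shortcut all of them. We obtain a balanced multigraph $M$ on $X$ with $\nu(M)\le\nu(G)$. Every surviving passage originally contained an edge of $G[X]$, so $r(v)<s$ in $M$.

Call the surviving edges of $G[X]$ {\em old} and the new edges {\em unsettled}. Edges of a third kind, the {\em settled} ones, will be created below. No settled edge will be a loop, and no pair will carry more than $\mu$ settled edges of one color.

Whenever a vertex has between $1$ and $\delta$ old edges of some color, we declare these edges unsettled. When there is no such vertex, we take an unsettled edge $uv$, say a red one, and a circuit through it. Then we perform one of the following steps.
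\begin{enumerate}[(a)]
\item If the circuit has length two, we delete it.
\end{enumerate}
Otherwise the circuit continues with a blue edge $vw$ and a red edge $wy$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $wy$ is not old, we shortcut $uvwy$ to an unsettled edge.
\item If $wy$ is old, then old red edges join $w$ to at least $\delta+1$ different vertices. Fewer than $s/\mu\le\delta$ vertices are joined to $u$ by $\mu$ settled red edges. So there is an old red edge $wy'$ such that $y'$ is neither $u$ nor one of these vertices. We shortcut $uvwy'$ to a settled edge.
\end{enumerate}
These steps preserve balance and do not increase $\nu$ or the degrees.

Let $\Psi$ be twice the number of unsettled edges plus the number of settled edges. Initially $\Psi\le c$. Each vertex causes at most one declaration in each color, so at most $2s\delta$ edges are ever declared unsettled. Each of the steps (a)--(c) decreases $\Psi$ and removes at most two old edges. So the process ends after at most $5s\delta$ steps, with no unsettled edge and at most $5s\delta$ settled ones. At least $m_X-c/2-12s\delta$ old edges remain.

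Delete pairs of parallel edges of different colors as long as possible, and let $x$ be the result. Every pair carrying an old edge and no settled edge gives a nonzero entry, and there are at least $m_X-18s\delta$ such pairs. Moreover $\|x\|_2^2\le2m_X+2\mu\cdot5s\delta\le22s^2$.
\end{proof}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that every balanced red-blue graph $G$ with $n$ vertices and $m$ edges satisfies
$$\mc(G)\ge\frac{m^2}{2n^2}-C\Big(\frac mn\Big)^{23/12}.$$
\end{theorem}
\begin{proof}
Deleting a circuit of length at most $n^2/m$ decreases $\nu$ by at least one and $m^2/(2n^2)$ by at most one. By induction on $m$ we may thus assume that there is no such circuit. By the choice of $C$ we may also assume that $d=m/n$ is large.

Apply Lemma \ref{lm:rbpart} with $g=n^2/m$ and $S=\lceil d^{12/11}\rceil$. The number of edges between different parts is $c=O(nd^{10/11}\log d)$. Let the part $X$ span $m_X$ edges and be left by $c_X$ edges. Then
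$$\sum_X\big(m_X-18c_X-18|X|\big)=m-37c-18n=d'n,$$
where $d'=d-O(d^{10/11}\log d)>0$. So for some part $X$, the vector $x$ of Lemma \ref{lm:close} has at least $d'|X|$ nonzero entries. By Proposition \ref{pr:dense},
$$\nu(G)\ge\nu(x)\ge\frac{d'^2}2-O(S^{7/4})=\frac{d^2}2-O(d^{21/11}\log d).$$
Since $21/11<23/12$, the theorem follows.
\end{proof}

\begin{theorem}\label{th:regular}
\begin{enumerate}[{\rm (i)}]
\item Any two realizations of a degree sequence of length $n$ and average degree $d$ have swap-distance at most $d(n-d)/2+Cd^{23/12}$.
\item If $1\le d\le n/2$ is an integer and $nd$ is even, then there are two $d$-regular graphs on $n$ vertices whose swap-distance is at least $d(n-d)/2-2(d+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The associated red-blue graph has $d'n$ edges, where $d'\le\min(d,n-d)$. Apply Theorems \ref{th:id} and \ref{th:main}.

\smallskip\noindent
(ii) For distinct $i,j\in\mathbb Z_n$ with $i+j\equiv h$, join $i$ and $j$ in red if $1\le h\le d$, and in blue if $1-d\le h\le0$. Give this edge the weight $|h-1/2|$, and call the resulting graph $x$. The weight of a circuit is the sum of $h$ over its red edges minus the sum of $h$ over its blue edges. This number is positive and divisible by $n$. The total weight is at most $nd^2/2$, so $\nu(x)\le d^2/2$.

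In each color all degrees equal $d$, except at an even number, at most $d+1$, of {\em deficient} vertices of degree $d-1$. Hence $\varphi(x)\ge(nd-d-1-d^2)/2$.

We make the two color classes regular separately. If two deficient vertices are non-adjacent, we join them. Otherwise take two deficient vertices $u,v$ and a non-neighbor $a\ne u$ of $u$. Then $a$ has $d$ neighbors, none of them $u$, so it has a neighbor $b$ outside the closed neighborhood of $v$. We replace $ab$ by $ua$ and $vb$. Altogether at most $3(d+1)$ edges are inserted or deleted, and Lemma \ref{lm:norm} completes the proof.
\end{proof}

Taking $d$ close to $n/2$ in (ii) shows that the constant $1/8$ in Theorem \ref{th:dense} is best possible.

\section{Sparse degree sequences}\label{sec:sparse}

In this section we prove (\ref{eq:B}). After a simple reduction, a counterexample with $\nu\le k$ will be shown to have a cut of $2k$ edges with no circuit on either side. Both sides can then be estimated exactly.

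A {\em blossom} is an odd cycle whose colors alternate at every vertex except one, its {\em base}. It is {\em pendant} in a balanced graph if $r=2$ at its base and $r=1$ at its other vertices. It is {\em intact} in a decomposition if it is a subtrail of a circuit, starting and ending at the base. An intact blossom can be traversed in either direction, and reversing it changes only its two passages at the base. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $z$ be a vertex of an intact blossom $B$, and prescribe a color. For a suitable direction of $B$, the circuit has a passage at $z$ which contains an edge of $B$ and is entered along the prescribed color.
\end{itemize}

\begin{lemma}\label{lm:blossom}
Let $G$ be a balanced red-blue graph with no pendant blossom and with $\nu(G)\le k$. Then $G$ has at most $7k^2$ pairwise edge-disjoint blossoms.
\end{lemma}
\begin{proof}
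Fix $b$ edge-disjoint blossoms. Some decomposition keeps all of them intact. Choose a decomposition which maximizes the number of intact ones among them plus seven times the number of circuits. Then at least $b-7k$ of them are intact. Reversing an intact blossom destroys none of the others, and a switch destroys at most two. So we cannot gain a circuit by reversals and at most three switches.

Let $B$ be intact on the circuit $C$. Every passage of $C$ at a vertex of $B$ contains an edge of $B$, since otherwise $(*)$ and one switch would split $C$. As $B$ is not pendant, it follows that $B$ meets another circuit. It also follows that two intact blossoms on $C$ are vertex-disjoint, unless their union is the whole of $C$.

Suppose that three intact blossoms on $C$ meet the same circuit $C'\ne C$, in the vertices $z_1,z_2,z_3$. Choose a passage of $C'$ at each $z_i$. Traverse $C'$ so that the cyclic order of these passages is opposite to that of the blossoms on $C$. By $(*)$ we may assume that $C$ and $C'$ enter each $z_i$ along the same color. Switching at the three vertices turns $C$ and $C'$ into three circuits, a contradiction. Hence $b-7k\le2k(k-1)$, and $b\le7k^2$.
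\end{proof}

A {\em fork} is a pair of distinct edges of the same color with a common end, its {\em center}. For $X\subseteq V(G)$ let $\partial X$ be the set of edges leaving $X$. Among the forks contained in $\partial X$, let $f_{\rm in}(X)$ have their center in $X$, and let $f_{\rm out}(X)$ have it outside $X$. Put
$$\Lambda(X)=\sum_{v\in X}r(v)^2-f_{\rm in}(X)+f_{\rm out}(X).$$
Then
\begin{equation}\label{eq:Lambda}
\Lambda(X)+\Lambda(V(G)\setminus X)=\sigma(G).
\end{equation}

\begin{lemma}\label{lm:side}
Let $G$ be a balanced red-blue graph with no pendant blossom. If $G[X]$ contains no circuit, then $\Lambda(X)\le|\partial X|\,(|X|-1/2)$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the empty set being trivial. Let $t=|\partial X|$.

\medskip\noindent{\bf Case 1}: Some $u\in X$ misses a color in $G[X]$, say blue. Let $u$ have $a$ red edges in $\partial X$ and $b$ red edges in $G[X]$, so that $r:=r(u)=a+b$. For $X'=X\setminus\{u\}$ we have $|\partial X'|=t-2a$.

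There are $t-r-a$ edges in $\partial X$ not incident with $u$. Let $\alpha$ count those which are red and end at a neighbor of $u$ in $X$. Let $\beta$ count those which form a fork with an edge of $\partial X$ at $u$. An edge counted twice joins a red neighbor of $u$ outside $X$ to one inside $X$. Hence $\alpha+\beta\le t-r-a+ab$, and
\begin{align*}
\Lambda(X)-\Lambda(X')&=r^2-\binom r2-\binom a2-\binom b2+\alpha+\beta\\
&=r+ab+\alpha+\beta\ \le\ t-a+2a|X'|.
\end{align*}
The last expression equals $t(|X|-1/2)-(t-2a)(|X'|-1/2)$, as required.

\medskip
In the other two cases we split $X$ into nonempty sets $X_1$ and $X_2$. Let $n_i=|X_i|$, and let $t_i$ edges of $\partial X$ end in $X_i$. Let $\gamma$ count the forks with center outside $X$ and with one end in each $X_i$. As $G$ is simple, $\gamma\le\min(t_1n_2,t_2n_1)$.

\medskip\noindent{\bf Case 2}: $G[X]$ is disconnected. Choose $X_1,X_2$ with no edge between them. Then $\Lambda(X)=\Lambda(X_1)+\Lambda(X_2)+\gamma$, and the claim follows by induction.

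\medskip\noindent{\bf Case 3}: $G[X]$ is connected and each of its vertices meets both colors. Then $G[X]$ has a bridge. To see this, form a graph on the edge ends of $G[X]$. Match the two ends of each edge, and also join any two ends of different colors at the same vertex. Since $G[X]$ has no circuit, this graph has a unique perfect matching. By Kotzig's theorem \cite{Ko}, a unique perfect matching contains a bridge. The ends at each vertex induce a connected subgraph, so we get a bridge $x_1x_2$ of $G[X]$. Let $X_1\ni x_1$ and $X_2\ni x_2$ be its sides.

In $G[X_i]$ the vertex $x_i$ has positive degree and all other degrees are at least two. So $G[X_i]$ contains a cycle, and $n_i\ge3$. All degrees of $G$ are even, so $|\partial X_i|=t_i+1$ is even.

Suppose that $t_i=1$. Then in any decomposition of $G$, all edges of $G[X_i]$ lie on one subtrail between the two edges of $\partial X_i$. This trail repeats a vertex, and a shortest closed subtrail of it is a blossom $B$. Since $B$ is not pendant, some passage at a vertex of $B$ contains no edge of $B$. By $(*)$ we obtain a circuit in $G[X_i]$, a contradiction. Thus $t_i\ge3$.

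Let $a_i\le t_i$ count the edges of $\partial X$ at $x_i$ which have the color of the bridge. Then $\Lambda(X)=\Lambda(X_1)+\Lambda(X_2)+a_1+a_2+\gamma$. By induction it suffices to prove
\begin{equation}\label{eq:bridge}
a_1+a_2+\gamma+n_1+n_2-1\le t_1n_2+t_2n_1 .
\end{equation}
Since $t_i,n_i\ge3$, the right side is at least $2(t_1+t_2+n_1+n_2-3)$. If $a_1<t_1$ and $a_2<t_2$, then both $\gamma$ and the sum of the other terms on the left are at most half of the right side. If, say, $a_1=t_1$, then every edge of $\partial X$ ending in $X_1$ ends at $x_1$, so $\gamma\le t_2$. The left side is then at most $t_1+2t_2+n_1+n_2-1$, and (\ref{eq:bridge}) holds again.
\end{proof}

\noindent
From here up to the end of Lemma \ref{lm:reduced} we assume that {\em $G$ is a balanced red-blue graph on $n$ vertices with no pendant blossom, that $\nu(G)\le k$ for an integer $k\ge1$, and that $n\ge C_0k^{32}$}. Here $C_0$ is a sufficiently large absolute constant. By (\ref{eq:maxdeg}), $r(v)\le2k$ for every $v$.

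\begin{lemma}\label{lm:dag}
By deleting some alternating cycles of $G$ and shortcutting some blossoms to loops, we can obtain a multigraph $G'$ with the following property. There is a set $T$ of $O(k^7\log n)$ edges of $G'$, containing all loops, such that $H=G'-T$ is bipartite, has no circuit, and contains all but at most $n/(16k)$ edges of $G$.
\end{lemma}
\begin{proof}
Let $g=\lfloor n/(256k^3)\rfloor$. Take a maximal family of edge-disjoint alternating cycles and blossoms of length at most $g$. By Lemma \ref{lm:blossom} it has at most $8k^2$ members, and hence at most $n/(32k)$ edges. Delete its alternating cycles and shortcut its blossoms to get $G'$.

Take two copies $v^1,v^2$ of each vertex. For a red edge $uv$ of $G'$ draw both arcs $u^1v^2$ and $v^1u^2$, and for a blue edge draw both $u^2v^1$ and $v^2u^1$. This digraph is Eulerian and has at most $4kn$ arcs. Delete the at most $14k^2$ arcs coming from loops, and call the result $D$.

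A directed cycle of $D$ projects to a closed alternating walk in a simple graph. The first repetition of a vertex on this walk gives an alternating cycle or a blossom. By the maximality of our family, $D$ thus has no directed cycle of length at most $g$.

Lemma \ref{lm:part} with $S=g$ gives a partition of $D$ with $O(k^7\log n)$ arcs between different parts. Let $T_1$ consist of the edges giving these arcs and of the loops. The parts have fewer than $g$ vertices, so the arcs coming from $G'-T_1$ form an acyclic digraph. In particular $G'-T_1$ has no circuit.

Take a real function $h$ which strictly increases along these arcs, and put $\theta(v)=h(v^1)-h(v^2)$. Then $\theta(u)+\theta(v)$ is negative on the red edges of $G'-T_1$ and positive on its blue edges. So its edges inside $U=\{v:\theta(v)\ge0\}$ are blue, and those inside the complement $W$ are red. In $G'-T_1$, add up the blue degree minus the red degree over $U$, and the red degree minus the blue degree over $W$. The total is twice the number of edges inside $U$ or $W$. It is at most $2|T_1|$, because $G'$ is balanced.

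Add these inner edges to $T_1$ to obtain $T$. Then $|T|\le2|T_1|=O(k^7\log n)$, which is at most $n/(32k)$.
\end{proof}

Fix any bipartition $U,W$ of $H$. Orient its red edges from $U$ to $W$ and its blue edges from $W$ to $U$. This orientation is acyclic, so we can fix a linear order of the vertices in which all arcs go forward. Fix also a maximum decomposition of $G'$, and a direction on each of its circuits.

Every circuit meets $T$. Removing $T$ therefore cuts the circuits into $F=|T|$ trails, some of which may be single vertices. We call them {\em strands}. Each strand is a directed path of $H$, and it has one passage at each of its vertices. The {\em later} end of a passage is the red one at a vertex of $U$ and the blue one at a vertex of $W$. A circuit traverses a strand {\em forward} if it leaves the passages of the strand by their later ends, and {\em backward} otherwise. Two distinct strands are {\em parallel} if they lie on the same circuit and are traversed in the same direction.

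Suppose that $z_1<\dots<z_\ell$, and that $z_i$ lies on two distinct strands $R_i$ and $R_i'$. Switch their passages at $z_i$, for every $i$. Then the trail which starts forward at the beginning of a strand $P$ arrives at the end of the strand $\pi(P)$, where $\pi=(R_\ell R'_\ell)\cdots(R_1R'_1)$. We say that these switches {\em realize} the permutation $\pi$. The transposition of two parallel strands cannot be realized, since this would split one circuit into two and merge none.

For an interval $J$ of our order, call a strand $P$ {\em linked to a strand $Q$ in $J$} if one of the following holds:
\begin{itemize}
\item $P=Q$, or $P$ and $Q$ have a common vertex in $J$;
\item there are a third strand $Q'$ and vertices $z_1<z_2<z_3$ in $J$ such that $z_1,z_3\in Q\cap Q'$ and $z_2\in P\cap Q'$.
\end{itemize}
In both cases $(PQ)$ is realized by switches in $J$, which involve only strands linked to $Q$ in $J$.

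The count at the start of the next proof is related to the count of arc lengths in a linear order used in \cite{HMSSY}.

\begin{lemma}\label{lm:linked}
Let $p\ge1$ be an integer with $\sigma(G)\ge(p-1/4)n$. Then there are a strand $Q$ and intervals $J_1<\dots<J_{12k}$ such that
\begin{enumerate}[{\rm (i)}]
\item for each $j$, at least $p$ strands are linked to $Q$ in $J_j$;
\item the set $\mathcal S$ of the strands linked to $Q$ in at least one $J_j$ has no two parallel members.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a strand {\em near} a vertex $u$ if it contains a neighbor of $u$ in $H$. Let $N(u)\le4k\cdot2k$ be the number of these strands. Since $r^2=2\binom r2+r$, the number $\sigma(G)$ counts the forks of $G$ together with the pairs $(v,e)$, where $e$ is a red edge at $v$. Each edge occurs in at most $4k$ of these objects, so at least $\sigma(G)-n/4$ of them lie in $H$.

We map the objects in $H$ to pairs $(u,P)$, where $P$ is near $u$. The edges of a fork $\{vu,vu'\}$ both leave $v$ or both enter $v$. So we may assume that $u$ is strictly between $v$ and $u'$, and we take $u$ together with the strand of $vu'$. For a pair $(v,vu)$ we take $u$ together with the strand of $vu$.

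This map is injective. In the first case $u\notin P$, exactly one arc of $P$ jumps over $u$, and $v$ is the end of this arc in the class opposite to $u$. In the second case $u\in P$, and $P$ has only one red edge at $u$. Hence
$$\sum_uN(u)\ge\sigma(G)-n/4\ge(p-1/2)n.$$

Call $u$ {\em heavy} if $N(u)\ge p$. There are at least $n/(16k^2)$ heavy vertices. So some strand $Q$ contains at least $n/(32k^2F)$ heavy vertices from the same class of $H$. Group them, in order, into blocks of size $2F^2+1$, discarding a remainder. Each block spans an interval.

We claim that at least $p$ strands are linked to $Q$ in each such interval. For every $u$ in the block and every $P$ near $u$, fix a neighbor $v\in P$ of $u$, and give $u$ the label $(Q',P)$, where $Q'$ is the strand of $uv$. There are at most $F^2$ labels. So some $u$ in the block has only labels which occur at three or more vertices of the block. Let one of its labels $(Q',P)$ occur at $u_1<u_2<u_3$, and let $v\in P$ be the neighbor fixed for $u_2$. The $u_i$ lie on $Q'$ and in one class, while $v$ is next to $u_2$ on $Q'$. Thus $u_1<v<u_3$. If $P,Q,Q'$ are distinct, these three vertices link $P$ to $Q$. Otherwise $P$ and $Q$ share $v$ or $u_2$. This proves the claim.

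For every strand, mark the first and the last of these intervals in which it is linked to $Q$, if there are any. At most $2F$ intervals are marked. We have $k^3F^4=O(k^{31}\log^4n)$ and $n\ge C_0k^{32}$, so there are at least $(2F+1)(12k+1)$ intervals. Hence there are $12k$ consecutive unmarked ones, $J_1,\dots,J_{12k}$.

Let $P,P'\in\mathcal S$ be distinct, with $P'\ne Q$. Then $P$ is linked to $Q$ both before $J_1$ and after $J_{12k}$, and $P'$ is linked to $Q$ in between. So $(PQ)(P'Q)(PQ)=(PP')$ can be realized, and $P,P'$ are not parallel.
\end{proof}

\begin{lemma}\label{lm:reduced}
We have $\sigma(G)\le2k(n-1)$.
\end{lemma}
\begin{proof}
Assume the opposite, and apply Lemma \ref{lm:linked} with $p=2k$. By (ii) we have $|\mathcal S|\le2k$. By (i) it follows that $|\mathcal S|=2k$ and that every member of $\mathcal S$ is linked to $Q$ in every $J_j$.

Call the vertices up to the end of $J_{6k}$ {\em early} and the others {\em late}. Every permutation of $\mathcal S$ is a product of at most $6k$ transpositions of the form $(PQ)$. So it can be realized by switches among strands of $\mathcal S$, either all at early vertices or all at late vertices, as we wish. Each $P\in\mathcal S$ has exactly one edge $e_P$ from an early vertex to a late one. Cut each $e_P$ into an early half and a late half.

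Expand the loops of $G'$ to blossoms and restore the deleted cycles. This turns our decomposition of $G'$ into a decomposition $\mathcal D_0$ of $G$. Call a decomposition of $G$ {\em admissible} if it keeps all passages of the strands of $\mathcal S$ at the early vertices, or keeps all of them at the late vertices.

After cutting the edges $e_P$, an admissible decomposition consists of $a$ circuits, of $b$ trails joining an early half to a late half, of $c$ {\em early trails} joining two early halves, and of $c$ {\em late trails} joining two late halves. Here $b+2c=2k$. Realizing a permutation on the side where the passages were kept has the effect of gluing the early halves to the late halves by an arbitrary bijection. So we can close each of the $b$ trails on itself, and each early trail with one late trail. This gives $a+b+c=k+a+b/2$ circuits. Therefore
\begin{equation}\label{eq:ab}
a=b=0\quad\mbox{for every admissible decomposition.}
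\end{equation}

In particular $\mathcal D_0$ consists of early trails and late trails only. Let $X$ be the set of vertices on its early trails. If an early trail and a late trail had a common vertex, then a switch at this single vertex would give an admissible decomposition with $b=2$. So the late trails avoid $X$, and $\partial X=\{e_P:P\in\mathcal S\}$.

Suppose that $G[X]$ contains a circuit. We can make it a member of the decomposition by changing passages only at vertices of $X$. The late vertices of the strands of $\mathcal S$ lie outside $X$, so the new decomposition is admissible. It has $a\ge1$, contrary to (\ref{eq:ab}). In the same way the complement of $X$ spans no circuit. By (\ref{eq:Lambda}) and Lemma \ref{lm:side},
$$\sigma(G)\le2k\big(|X|-\tfrac12\big)+2k\big(n-|X|-\tfrac12\big)=2k(n-1),$$
a contradiction.
\end{proof}

\begin{theorem}\label{th:exact}
There is an absolute constant $C_1$ with the following property. Let $k\ge3$ be an integer, and let $G$ be a balanced red-blue graph on $n\ge C_1k^{34}$ vertices with $\mc(G)\le k$. Then
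$$\sum_vr(v)^2\le2k(n-1).$$
\end{theorem}
\begin{proof}
Suppose that $G$ has a pendant blossom with $j\ge3$ vertices and base $u$. Let the other two edges at $u$ be $uv$ and $uv'$, say blue. Delete the vertices of the blossom and add a new blue-red-blue path $vu'u''v'$. The new graph is simple and balanced, and $\nu$ has not increased. The number of vertices drops by $j-2$, and $\sigma$ drops by $j+1\le4(j-2)$.

Repeating this, we reach a graph $G_0$ on $n_0$ vertices with no pendant blossom, and $\sigma(G)\le\sigma(G_0)+4(n-n_0)$. If $n_0\ge C_0k^{32}$, then Lemma \ref{lm:reduced} finishes the proof. Otherwise (\ref{eq:maxdeg}) gives $\sigma(G)\le4C_0k^{34}+4n\le6(n-1)\le2k(n-1)$, provided that $C_1$ is large enough.
\end{proof}

\begin{theorem}\label{th:exactdist}
Let $(d_1,\dots,d_n)$ be a degree sequence with average degree at least $3$ and maximum degree $\Delta$, where $n\ge C_1\Delta^{68}$. Then any two of its realizations satisfy
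$$\SD(G_1,G_2)\le\sum_{i=1}^n\frac{d_i(n-1-d_i)}{2(n-1)}.$$
\end{theorem}
\begin{proof}
Let $G$ be the associated red-blue graph. If $\nu(G)\ge3$, then $\nu(G)\ge\sigma(G)/(2(n-1))$. This is trivial for $\nu(G)\ge\Delta^2$, and follows from Theorem \ref{th:exact} otherwise. Now use Theorem \ref{th:id} and $r(v_i)\le\min(d_i,n-1-d_i)$.

If $\nu(G)\le2$, then Theorem \ref{th:exact} with $k=3$ gives $\sigma(G)\le6n$. So $|E(G)|\le\sqrt6\,n$, and the distance is less than $1.23n$. The stated bound is at least $\frac32n(1-\Delta/(n-1))$, which is larger.
\end{proof}

\begin{remark}\label{rem:sharp}
These bounds are attained. Let $s\ge3$ and $\ell\ge1$. Take layers $L_0,\dots,L_{2\ell}$, the even ones of size $s+1$ and the odd ones of size $s$. Join $L_i$ completely to $L_{i+1}$, in blue for even $i$ and in red for odd $i$. Put a red clique on $L_0$ and a blue clique on $L_{2\ell}$. This graph $G$ is balanced, and
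$$n=(2\ell+1)s+\ell+1,\qquad m=(2\ell+1)s(s+1),\qquad\sigma(G)=s(s+1)(n-1).$$
An alternating trail can turn back only through a clique edge. So every circuit uses both cliques, and $\nu(G)\le\binom{s+1}2$. For large $\ell$ we thus have equality in Theorem \ref{th:exact} with $k=\binom{s+1}2$. The two color classes give equality in Theorem \ref{th:exactdist}.

Letting $s\to\infty$ shows that the constant $1/2$ in Theorem \ref{th:main} is optimal. That theorem gives a circuit of length at most $m/\nu(G)\le(2+o(1))n^2/m$. This is optimal too, since here every circuit has length at least $4\ell+2$.
\end{remark}

\begin{remark}\label{rem:fail}
Theorem \ref{th:exact} is false for $k=1$. Take a tree with $j$ nodes, all of degree 1 or 3, and color its nodes properly with red and blue. Replace each node by a triangle of its color, so that the triangles of adjacent nodes share a vertex and no vertex is in three triangles. In each leaf triangle, change the color of the edge opposite to the shared vertex. The resulting graph is balanced. A circuit is a union of triangles, and with each triangle it must contain the adjacent ones. So $\nu=1$, while $n=2j+1$, $m=3j$ and $m^2/(2n^2)\to9/8$. In particular the error term in Theorem \ref{th:main} cannot simply be omitted.

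Some lower bound on $n$ in terms of $k$ is needed as well. For $n\equiv5\pmod8$, a balanced coloring of $K_n$ has $\nu\le\lfloor m/4\rfloor<m/4=\sigma/(2(n-1))$.
\end{remark}

These examples leave room for the following statement, which we cannot prove.

\begin{conj}
Every balanced red-blue graph $G$ on $n$ vertices with $\mc(G)\ge2$ satisfies $\mc(G)\ge\sum_vr(v)^2/(2n)$.
\end{conj}

\section{Bipartite and directed degree sequences}\label{sec:bi}

In a bipartite graph a circuit cannot turn back, and Lemma \ref{lm:linked} gives twice as many circuits. For regular sequences this determines the largest swap-distance.

\begin{theorem}\label{th:bip}
Let $d\ge1$ and $n\ge C_0d^{64}$. The largest swap-distance of two $d$-regular bipartite graphs on the same two classes of size $n$ is exactly $d(n-d)$. The same is true for the weighted swap-distance of $d$-regular directed graphs on $n$ vertices.
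\end{theorem}
\begin{proof}
By Theorem \ref{th:id}, in both cases the distance is $|E(G)|/2-k$, where $G$ is a balanced bipartite graph on $2n$ vertices with $r(v)\le d$, and $k=\nu(G)$. The upper bound is clear if $k=0$ or $k\ge d^2$.

Otherwise Lemmas \ref{lm:dag} and \ref{lm:linked} apply, since $G$ has no blossom. Choose the classes of $G$ as $U$ and $W$. Then any two strands of one circuit are parallel, so the conclusion of Lemma \ref{lm:linked} is impossible for $p=k+1$. Hence $\sigma(G)<2n(k+1)$, and
$$\frac{|E(G)|}2-k<\sum_v\frac{r(v)(n-r(v))}{2n}+1\le d(n-d)+1.$$
The left side is an integer, so the upper bound follows.

For the lower bound let $i,j\in\mathbb Z_n$ and $j-i\equiv h$. Join $u_i$ to $w_j$ in red if $1\le h\le d$, and in blue if $d<h\le2d$. There is no edge $u_iw_i$, so both color classes also represent directed graphs. Give each edge the weight $|h-d-1/2|$. As in the proof of Theorem \ref{th:regular}, the weight of every circuit is a positive multiple of $n$. The total weight is $nd^2$, so $\nu\le d^2$ and the distance is at least $nd-d^2$.
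\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} N. Alon, C. McDiarmid, M. Molloy, Edge-disjoint cycles in regular directed graphs, {\em J. Graph Theory} {\bf 22} (1996), 231--237.
\bibitem{BI} S. Bereg, H. Ito, Transforming graphs with the same graphic sequence, {\em J. Inform. Process.} {\bf 25} (2017), 627--633.
\bibitem{BNW} A. Bernstein, D. Nanongkai, C. Wulff-Nilsen, Negative-weight single-source shortest paths in near-linear time, {\em Proc. 63rd FOCS} (2022), 600--611.
\bibitem{Br} R.A. Brualdi, Matrices of zeros and ones with fixed row and column sum vectors, {\em Linear Algebra Appl.} {\bf 33} (1980), 159--231.
\bibitem{EKM} P.L. Erd\H{o}s, Z. Kir\'aly, I. Mikl\'os, On the swap-distances of different realizations of a graphical degree sequence, {\em Combin. Probab. Comput.} {\bf 22} (2013), 366--383. Statement numbers refer to arXiv:1205.2842.
\bibitem{HMSSY} H. Huang, J. Ma, A. Shapira, B. Sudakov, R. Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, {\em Combin. Probab. Comput.} {\bf 22} (2013), 859--873.
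\bibitem{Ko} A. Kotzig, On the theory of finite graphs with a linear factor II, {\em Mat.-Fyz. \v{C}asopis} {\bf 9} (1959), 136--159.
\bibitem{KST} T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.} {\bf 3} (1954), 50--57.
\bibitem{Se} P.D. Seymour, Packing directed circuits fractionally, {\em Combinatorica} {\bf 15} (1995), 281--288.
\bibitem{SY} J. Shen, R. Yuster, A note on the number of edges guaranteeing a $C_4$ in Eulerian bipartite digraphs, {\em Electron. J. Combin.} {\bf 9} (2002), \#N6.
\bibitem{Wa} D.W. Walkup, Minimal interchanges of $(0,1)$-matrices and disjoint circuits in a graph, {\em Canad. J. Math.} {\bf 17} (1965), 831--838.
\bibitem{Wi} T.G. Will, Switching distance between graphs with the same degrees, {\em SIAM J. Discrete Math.} {\bf 12} (1999), 298--306.
\bibitem{Yu} R. Yuster, Packing 4-cycles in Eulerian and bipartite Eulerian tournaments with an application to distances in interchange graphs, {\em Ann. Comb.} {\bf 9} (2005), 117--124.
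\end{thebibliography}

\end{document}
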